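\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\up}{\rho_{\uparrow}}
\newcommand{\down}{\rho_{\downarrow}}
\newcommand{\bqu}{\beta_c^{\rm qu}}
\newcommand{\ban}{\beta_c^{\rm an}}
\newcommand{\bfa}{\beta_c^{\rm fast}}

\begin{document}

\title{Neither quenched nor annealed:\\ the Ising model on evolving random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
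We study Ising Glauber dynamics on a generalized random graph whose vertices resample their edges at rate $\mu>0$. The joint process is not reversible, and no formula for its stationary law is available. For every temperature, every rate and every weight distribution $W$ of finite mean, we bound the spontaneous magnetization above and below through one scalar equation, with constants that depend on $\mu$ only. It follows that a paramagnetic phase exists if and only if $\E[W^{3/2}]<\infty$, whereas the quenched and annealed critical temperatures are governed by $\E[W^2]$. In particular, for degree exponents $\tau\in(5/2,3]$, where the static model is ordered at all temperatures, arbitrarily slow rewiring destroys the order at high temperature.

We also solve the limit $\mu\to\infty$, which turns out not to be the annealed model. Annealing raises the critical temperature and preserves the critical exponent of the magnetization. Fast rewiring lowers the critical temperature, and the exponent becomes $1/(2\tau-5)$ for $\tau\in(5/2,7/2)$ and $1/2$ for $\tau>7/2$.
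\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection{Ising models on random graphs}
An Ising model on a random graph has two standard equilibrium versions. In the \emph{quenched} model the graph is sampled and then kept fixed. In the \emph{annealed} model the Boltzmann weight is averaged over the graph. On the generalized random graph with asymptotic weight $W$, the critical inverse temperatures are
\begin{equation}\label{static}
\bqu={\rm atanh}(1/\nu),\qquad \ban={\rm asinh}(1/\nu),\qquad \nu=\E[W^2]/\E[W].
\end{equation}
The first formula holds for $1<\nu\le\infty$, see \cite{DM,DGH}. The second was proved for $\nu<\infty$ by Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP}. The two models have the same magnetization exponent, namely $1/2$ for degree exponents $\tau>5$ and $1/(\tau-3)$ for $\tau\in(3,5)$ \cite{DGH,DGGHP}. For $\tau\le3$ the quenched model is ordered at every temperature. On Erd\H{o}s--R\'enyi graphs the equilibrium theory now extends to the fluctuations of the free energy and of the critical magnetization \cite{CKRZZ,PS}.

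\subsubsection{Evolving graphs}
The motivation for annealing in \cite{GGHP} is dynamical. Social and neural networks change while the agents on them interact, and the quenched and annealed measures are read there as the states of a very slow and a very fast network. This raises the question of what the spins do when the network moves at a finite speed. We address it for a network that evolves independently of the spins.

We use the vertex updating of Jacob and M\"orters \cite{JM}. They showed that it moves the threshold exponent of the contact process from $\tau=3$ to $\tau=4$; see also \cite{JLM}. The contact process is self-dual and has an absorbing state, and Glauber dynamics has neither feature. The motion of the graph also destroys reversibility, so the Gibbs measure and its correlation inequalities are lost. Stauffer and Vavtar \cite{SV} recently proved logarithmic mixing for spin systems on slowly evolving subcritical percolation on a torus. We know of no earlier rigorous result on the phase diagram of the Ising model on a sparse random graph that is rewired independently at a finite rate.

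In physics, Ising dynamics in which the neighbors are drawn afresh at each update was studied on regular graphs in \cite{JCS}. The moment of order $3/2$, and the special role of $\tau=5/2$ and $\tau=7/2$, are known from the heterogeneous mean-field approximation of the majority-vote model \cite{Chen,Alencar}. These computations treat the neighbors of a vertex as independent of its spin. At a finite rewiring rate they are not, and a hub is strongly held in place by the neighbors it has polarized.

\subsection{The evolving generalized random graph}
Vertex $i\in[N]$ has a deterministic weight $w_i>0$. Put $\ell_N=\sum_iw_i$ and
\[
p_{ij}=\frac{w_iw_j}{\ell_N+w_iw_j}.
\]
At time $0$ the edges $ij$ are present independently with probabilities $p_{ij}$. Each vertex has a Poisson \emph{rewiring clock} of rate $\mu$. When the clock of $i$ rings, all pairs $ij$ are resampled independently with the same probabilities. This graph process is stationary. Let $W_N$ be the weight of a uniform vertex. We assume the following throughout.

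\begin{cond}[Weight regularity]\label{cond}
There is a random variable $W$ such that $W_N\to W$ in distribution and $\E[W_N]\to\E[W]\in(0,\infty)$.
\end{cond}

The size-biased weight $W^*$ has law $\prob(W^*\in dw)=w\,\prob(W\in dw)/\E[W]$. We say that $W$ has \emph{exponent} $\tau>2$ if $\prob(W>w)\asymp w^{-(\tau-1)}$ as $w\to\infty$. Here $\asymp$ means that the ratio of the two sides stays between positive constants. We abbreviate
\[
\lambda=1+\mu,\qquad \eta=\mu/(1+\mu).
\]

\subsection{Spin dynamics and spontaneous magnetization}
Fix $\beta\in(0,\infty)$. Each vertex has a spin $\sigma_i\in\{-1,1\}$ and a Poisson \emph{spin clock} of rate $1$. When this clock rings, $\sigma_i$ is set to $+1$ with probability
\[
\psi(h_i)=\tfrac12\big(1+\tanh(\beta h_i)\big)
\]
and to $-1$ otherwise, where $h_i$ is the sum of the spins of the current neighbors of $i$. Rewiring changes no spin. The total spin is $S_N(t)=\sum_i\sigma_i(t)$.

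\begin{definition}[Spontaneous magnetization]
Let $M_N(t)=\E[S_N(t)/N]$ for the process started with all spins $+1$, and put
\[
\underline M=\lim_{t\to\infty}\liminf_{N\to\infty}M_N(t),\qquad
\overline M=\lim_{t\to\infty}\limsup_{N\to\infty}M_N(t).
\]
The system is \emph{paramagnetic} if $\overline M=0$ and \emph{ordered} if $\underline M>0$.
\end{definition}

The dynamics is monotone and symmetric under a global spin flip. Hence $M_N(t)$ is non-negative and non-increasing in $t$, and the outer limits exist.

\subsection{Results}

\subsubsection{Results for an arbitrary rewiring rate}
Define
\begin{equation}\label{gamma}
\gamma(w)=\min\{w\tanh\beta,\sqrt w\},\qquad \kappa=\E[\gamma(W^*)],\qquad
\Phi(x)=\E\big[\min\{1,\gamma(W^*)x\}\big].
\end{equation}
For $A>0$ let $x(A)$ be the largest solution of $x=A\Phi(x)$, and put
\[
\cM(A)=A\,\E\big[\min\{1,\gamma(W)\,x(A)\}\big].
\]
The ratio $\Phi(x)/x$ increases to $\kappa$ as $x\downarrow0$. So $\cM(A)>0$ if $A\kappa>1$, and $\cM(A)=0$ if $A\kappa<1$.

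\begin{theorem}[Equation of state up to constants]\label{main}
There are universal constants $c_0,C_0\in(0,\infty)$ such that, for all $\beta>0$, all $\mu>0$ and all weights satisfying Condition \ref{cond},
\begin{equation}\label{eos}
\cM(c_0\eta^2)\le\underline M\le\overline M\le\cM(C_0\eta^{-4}).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\kappa>1/(c_0\eta^2)$, the system is ordered.
\item[(ii)] If $\kappa<\eta^4/C_0$, the system is paramagnetic, and $S_N(t_N)/N\to0$ in probability for arbitrary initial spins and every sequence $t_N\to\infty$. In particular, $S_N/N\to0$ in probability under the stationary law.
\end{itemize}
\end{theorem}

By \eqref{static}, the quenched model is ordered when $\E[W^*\tanh\beta]>1$. Thus rewiring caps the contribution of a vertex of weight $w$ at $\sqrt w$. This has the following consequences.

\begin{theorem}[Existence of a paramagnetic phase]\label{threshold}
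Fix any $\mu>0$.
\begin{itemize}
\item[(i)] If $\E[W^{3/2}]<\infty$, the system is paramagnetic for all sufficiently small $\beta$. If $\E[W^{3/2}]<\eta^4\E[W]/C_0$, it is paramagnetic for all $\beta$.
\item[(ii)] If $\E[W^{3/2}]=\infty$, the system is ordered for all $\beta>0$.
\item[(iii)] If $W$ has exponent $\tau\in(2,5/2]$, then $\underline M\asymp\overline M\asymp\beta^{1/(3-\tau)}$ as $\beta\downarrow0$.
\end{itemize}
\end{theorem}

\subsubsection{Results for fast rewiring}
For $a\in[-1,1]$ let $Z_{w,a}$ be the sum of a Poisson$(w)$ number of independent signs of mean $a$. Put
\[
g_w(a)=\E[\tanh(\beta Z_{w,a})],\qquad \Psi(a)=\E[g_{W^*}(a)],\qquad \chi(\beta)=\E[g'_{W^*}(0)].
\]
Let $a^*$ be the largest fixed point of $\Psi$ in $[0,1]$, and let $\bfa=\inf\{\beta>0\colon\chi(\beta)>1\}\in[0,\infty]$.

\begin{theorem}[The fast rewiring limit]\label{fast}
\leavevmode
\begin{itemize}
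\item[(i)] As $\mu\to\infty$, both $\underline M$ and $\overline M$ converge to $M^{\rm fast}=\E[g_W(a^*)]$. This limit is positive if and only if $\beta>\bfa$.
\item[(ii)] If $\E[W^{3/2}]<\infty$ and $1<\nu\le\infty$, then $\bqu<\bfa$. Hence $\ban<\bqu<\bfa$ whenever $1<\nu<\infty$.
\item[(iii)] Suppose that $\bfa<\infty$. As $\beta\downarrow\bfa$,
\[
M^{\rm fast}\asymp
\begin{cases}
(\beta-\bfa)^{1/2}&\text{if }\E[W^{5/2}]<\infty,\\
(\beta-\bfa)^{1/(2\tau-5)}&\text{if $W$ has exponent }\tau\in(5/2,7/2).
\end{cases}
\]
\end{itemize}
\end{theorem}

\subsection{Discussion}

\subsubsection{Properties of rewiring}
\begin{itemize}
\item[(i)] \emph{The origin of $\tau=5/2$.} Here is a heuristic picture. Suppose that a typical neighbor has a small bias $m$. In equilibrium a hub of degree $w$ acquires a bias of order $\beta wm$. A hub that has just rewired sees a field $wm$ with fluctuations of order $\sqrt w$. When $w\gg\beta^{-2}$ it polarizes its new neighbors quickly, so it almost only flips just after rewiring. These flips are rare, but it is they that decide its bias, which is then of order $\sqrt w\,m$. For $\tau\le5/2$ this is still enough to sustain order, and the exponent in Theorem \ref{threshold}(iii) is the one predicted for the static model in \cite{DGM}.

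\item[(ii)] \emph{Annealing comes from feedback.} Tilt the law of the graph and of uniform spins by $\exp(\beta\sum_{ij\in E}\sigma_i\sigma_j)$. The spin marginal is the annealed measure of \cite{GGHP}. Given the spins, the edges are independent, with their odds multiplied by $\e^{\beta\sigma_i\sigma_j}$. If vertices rewire with these conditional probabilities, then every move preserves the tilted law, whatever the value of $\mu$. So the annealed measure describes a network that reacts to the spins. Theorem \ref{fast} shows that speed alone moves the critical point in the opposite direction, already on the Erd\H{o}s--R\'enyi graph.

\item[(iii)] \emph{What is left open.} We do not prove that the magnetization is monotone in $\beta$, nor that there is a single critical point at finite $\mu$. Our constants are uniform for $\mu\ge1$, but they do not identify the limit $\mu\downarrow0$. The results on order take $N\to\infty$ first, and we do not determine mixing times at finite $N$.
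\end{itemize}

\subsubsection{Proof strategy}
Over a bounded time interval the network is locally a dynamic tree. Given the trajectory of a vertex, its branches evolve independently. This is the basis of the dynamic cavity method, see for example \cite{KM}. We do not solve the resulting recursion on path space. We observe instead that the spin of a vertex at its successive rewiring times is a two-state Markov chain. If its flip probabilities are $\up$ and $\down$, then its mean is $(\up-\down)/(\up+\down)$.

For a hub both probabilities are small, and their size depends on the unknown stationary state. We show that this unknown size cancels in the ratio, up to constants. The lower bound uses log-concavity. The upper bound uses the fluctuations of recently attached neighbors, and a two-sided estimate on how fast a vertex polarizes its neighbors.

\subsubsection{Paper organization}
Section \ref{sec-tree} reduces the problem to a dynamic tree. Theorems \ref{main} and \ref{threshold} are proved in Section \ref{sec-any}, and Theorem \ref{fast} in Section \ref{sec-fast}. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

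\section{Reduction to a dynamic tree}\label{sec-tree}

Attach to every ring of a spin clock an independent \emph{threshold} $\theta$ with distribution function $\psi$. The spin becomes $+1$ exactly when the local field exceeds $\theta$. This couples all initial and boundary conditions monotonically. The law of $\theta$ is symmetric and logistic, with variance $\pi^2/(12\beta^2)$.

\subsection{Poisson sums of spins}
Fix $w>0$ and put $s=\max\{\coth\beta,\sqrt w\}$, so that $\gamma=\gamma(w)=w/s$. We have $Z_{w,a}=N_+-N_-$, where $N_\pm$ are independent Poisson variables of means $w(1\pm a)/2$. Write $\nabla f(z)=f(z+1)-f(z-1)$. Then, for bounded $f$,
\begin{equation}\label{deriv}
\frac{d}{da}\E[f(Z_{w,a})]=\frac w2\,\E[\nabla f(Z_{w,a})].
\end{equation}
Let $Y=Z_{w,a}-\theta$, with $\theta$ independent, and let $G(a)=\prob(Y>0)=(1+g_w(a))/2$. Then
\[
G(-a)=1-G(a),\qquad G'(a)=\frac w2\,\prob(|Y|<1).
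\]

\begin{lemma}[A single update]\label{skellam}
For all $a\in[-1,1]$ the following hold:
\begin{itemize}
\item[(a)] $\prob(|Y+y|<1)\le C/s$ for all real $y$. In particular, $G'(a)\le C\gamma$.
\item[(b)] $\prob(Y>-1)\le C\e^{\gamma a}$ and $G'(a)\le C\gamma\,\e^{\gamma a}$.
\item[(c)] If $a\le0$, then $G'(a)\ge c\gamma\,G(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Conditioning on $Z_{w,a}$ gives the bound $\sup\nabla\psi=\tanh\beta$. Conditioning on $\theta$ and on the Poisson variable of smaller mean gives the bound $C/\sqrt w$, because the atoms of a Poisson$(v)$ law are at most $C/\sqrt v$.

(b) By (a) we may assume $a\le0$. Let $t=1/s\le\min\{1,\beta,w^{-1/2}\}$. Then $1\le\E[\e^{-t\theta}]\le C$, and
\[
\E[\e^{tY}]=\exp\{w(\cosh t-1)+aw\sinh t\}\,\E[\e^{-t\theta}]\le C\e^{\gamma a}.
\]
Markov's inequality gives the first claim. Now tilt the measure by $\e^{tY}$. The variables $N_+,N_-,\theta$ remain independent, $N_-$ is Poisson with mean at least $w/(2\e)$, and $\theta$ has density at most $2\beta$. As in (a), the tilted probability of $\{|Y|<1\}$ is at most $C/s$. Hence $\prob(|Y|<1)\le C\e^{\gamma a}/s$.

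(c) For integer $k$ let $H(k)=\prob(Y>k)=\E[\psi(Z_{w,a}-k)]$. The function $\psi$ and the Poisson laws are log-concave, and convolution preserves log-concavity of sequences. So $H(k)/H(k+1)$ is non-decreasing in $k$.

Put $n=\lceil4s\rceil$, $k_0=\lceil aw\rceil\le0$ and $k_1=\min\{0,k_0+n\}$. The variable $Y$ has mean $aw$ and variance at most $2s^2$. By Chebyshev's inequality and $H(0)\le1/2$, we have $H(k_0-n)\ge3/4$ and $H(k_1)\le1/2$. There are at most $2n$ steps from $k_0-n$ to $k_1\le0$, so $H(0)/H(1)\ge(3/2)^{1/(2n)}$. Therefore
\[
\prob(|Y|<1)\ge H(0)-H(1)\ge cH(0)/s.\qedhere
\]
\end{proof}

\subsection{The dynamic tree}
Let $\Pi$ be the law of a Poisson process of rate $\mu$ on $\mathbb R$. The root $o$ of the \emph{dynamic tree} has a weight and a rewiring clock of law $\Pi$. Given a vertex with weight $w$ and rewiring clock $\cR$, its children form a Poisson process of triples $(w',\cR',I)$ with intensity
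\[
w\,\prob(W^*\in dw')\,\Pi(d\cR')\sum_{J}\delta_J(dI),
\]
where $J$ runs over the components of $\mathbb R\setminus(\cR\cup\cR')$. The child has weight $w'$ and rewiring clock $\cR'$, and it is \emph{attached} to its parent during $I$. Every vertex $v$ also has an independent spin clock with thresholds, and an independent fair sign $\zeta_v$.

A \emph{cavity tree} is a dynamic tree whose root has weight $W^*$. A \emph{lifetime} of a vertex is the interval between two successive rings of its rewiring clock. Its \emph{age} is the time since the last such ring. The law of the tree is invariant under time shifts, and two further properties can be read off from the intensity.

\begin{itemize}
\item[(T1)] Given the weight $w$ and the clocks of a vertex, the number of its children attached at a fixed time is Poisson$(w)$, and their subtrees are independent cavity trees. If the vertex has age $u$ and the child has age $\mathcal A$, then their edge has existed for a time $\min\{u,\mathcal A\}$.
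\item[(T2)] Given the weight and the rewiring clock of a vertex, the children belonging to different lifetimes are independent. The law of the children attached before time $t$, with their intervals cut at $t$, does not depend on this clock after $t$.
\end{itemize}

Local limits of dynamic graphs are treated in \cite{DJ}. We need the following version.

\begin{lemma}[Local limit]\label{local}
Fix $R$ and $T$. Form the graph of all edges present at some time in $[0,T]$, and mark each edge with its times of presence. The $R$-neighborhoods of two independent uniform vertices converge in distribution to those of the roots of two independent dynamic trees with root weight $W$, restricted to $[0,T]$.
\end{lemma}

\begin{proof}
Condition \ref{cond} makes $(W_N)$ uniformly integrable, so $\max_jw_j=o(N)$. If $w_i\to w$, it follows that $\max_jp_{ij}\to0$ and that $\sum_jp_{ij}\delta_{w_j}\to w\,\prob(W^*\in\cdot)$ weakly. The rewiring clocks $\cR_j$ on $[0,T]$ are i.i.d. By Chebyshev's inequality,
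\[
\sum_jp_{ij}\delta_{(w_j,\cR_j)}\to w\,\prob(W^*\in\cdot)\otimes\Pi
\]
in probability, also against test functions that grow linearly in the number of rings.

Given the clocks, each pair $ij$ and each component of $[0,T]\setminus(\cR_i\cup\cR_j)$ carry an independent Bernoulli$(p_{ij})$ variable. Explore the two neighborhoods breadth first. By the Poisson limit theorem, the children of each explored vertex converge to the Poisson process above. The number of explored vertices, their weights and their numbers of rings are tight. Hence the probability of finding any vertex twice tends to zero.
\end{proof}

\paragraph{Stationary processes of finite depth.}
Fix $R\ge0$, $K\in(0,\infty]$ and $y\in\{+,-\}$. Call a vertex \emph{heavy} if its weight exceeds $K$, and \emph{light} otherwise. Freeze generation $R$ at $y$, and freeze each heavy vertex $v$ of an earlier generation at $\zeta_v$. Start all other spins from $y$ at time $-T$. In a bounded time interval only finitely many rings can affect a given vertex, so the dynamics is well defined.

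By monotonicity there is a stationary limit $\sigma^y$ as $T\to\infty$. We call $\sigma^+$ and $\sigma^-$ the \emph{plus} and \emph{minus processes} of depth $R$. They satisfy $\sigma^+\ge\sigma^-$, and $\sigma^-$ has the law of $-\sigma^+$. The same construction applies when a \emph{field} $f(t)\in\{-1,0,1\}$, vanishing near $-\infty$, is added to the local field of the root.

\begin{itemize}
\item[(T3)] On the subtree of a child of the root attached during $I$, the process $\sigma^y$ is the $y$-process of depth $R-1$ of that subtree, with field $\sigma^y_o\mathbf 1_I$.
\end{itemize}
This is clear for finite $T$. It passes to the limit because the trajectory of the root on the bounded interval $I$ eventually does not depend on $T$.

Let $b_R(w)$ be the mean of $\sigma_o^+(0)$ when the root has weight $w$ and there is no field. By symmetry,
\begin{equation}\label{bdis}
b_R(w)=\prob\big(\sigma_o^+(0)\ne\sigma_o^-(0)\big).
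\end{equation}
Put $m_R=\E[b_R(W^*)]$, so that $m_0=1$. These quantities depend on $K$ and are non-increasing in $R$. We set
\[
m^K=\lim_{R\to\infty}m_R,\qquad M^K=\lim_{R\to\infty}\E[b_R(W)].
\]

\subsection{From the tree to the graph}
When $\E[W^2]=\infty$, chains of updates can reach the root from infinity in finite time. A lower bound for the graph therefore does not follow directly from the plus process. The truncation at $K$ deals with this.

\begin{proposition}[Comparison with the tree]\label{transfer}
\leavevmode
\begin{itemize}
\item[(a)] We have $\overline M\le M^\infty$. If $M^\infty=0$, then $S_N(t_N)/N\to0$ in probability for arbitrary initial spins and all $t_N\to\infty$.
\item[(b)] If $\liminf_{K\to\infty}m^K>0$, then $\underline M\ge\limsup_{K\to\infty}M^K$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The spin of $i$ at a time $t\ge T$ can only increase if we reset all spins to $+1$ at time $t-T$ and freeze at $+1$ the vertices at distance $R$ from $i$. Here distances use all edges present during $[t-T,t]$. The conditional mean of this upper bound is a bounded continuous function of the marked $R$-neighborhood. By stationarity and Lemma \ref{local}, the average of the upper bounds over $i$ converges in $L^2$ to the corresponding mean on the tree. That mean tends to $M^\infty$ as $T\to\infty$ and then $R\to\infty$. The symmetric lower bound completes the proof of (a).

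(b) Fix $T$. On the untruncated tree, start from all plus at time $0$ with generation $R$ frozen at $-1$. Let $\xi$ be the increasing limit as $R\to\infty$. It obeys the update rule and the analogue of (T3). By monotonicity and Lemma \ref{local},
\begin{equation}\label{xi}
\liminf_{N\to\infty}M_N(T)\ge\E[\xi_o(T)],
\end{equation}
where the root has weight $W$.

Let $m(t)$ be the mean of $\xi_o(t)$ on a cavity tree. Then $m(0)=1$ and $|m(t)-m(t')|\le2|t-t'|$. Choose $x>0$ with $m^K\ge2x$ for all large $K$. Let $t^*$ be the largest $t\le T$ such that $m\ge x$ on $[0,t]$.

\emph{Heavy vertices stay positive.}
For a vertex $j$, let $\xi^{(j)}$ be its spin when $\xi$ is constructed on the subtree of $j$ alone. Call $v$ \emph{good} if, at every ring $t\in[0,t^*]$ of its spin clock, the threshold is less than $-1+\sum_j\xi^{(j)}(t)$. The sum runs over the attached children of $v$. As long as $v$ has been positive, these children satisfy $\xi_j\ge\xi^{(j)}$, and the parent of $v$ contributes at least $-1$. So a good vertex is positive throughout $[0,t^*]$.

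Given its weight $w$ and its rewiring clock, $v$ fails to be good with probability at most
\[
\int_0^{t^*}\prob\big(Z_{w,m(t)}-1<\theta\big)\,dt\le CT\e^{-\gamma(w)x},
\]
by (T1) and Lemma \ref{skellam}(b). Take $K$ so large that this is at most $1/2$ for all $w>K$.

Consider the heavy vertices without a heavy ancestor, and condition on everything except their spin clocks and their descendants. They are then good independently, each with probability at least $1/2$. We can thus realize their independent fair signs so that $\zeta_v=+1$ only if $v$ is good. Then $\xi_v\ge\zeta_v$ on $[0,t^*]$. The other heavy vertices do not affect the root in the truncated process.

\emph{Comparison with the truncated process.}
Let $\sigma^+$ have depth $R$ and truncation $K$. Suppose that $\xi_o(t)<\sigma^+_o(t)$ for some $t\in[0,t^*]$. A light vertex of generation less than $R$ at which $\xi<\sigma^+$ has been updated since time $0$. At its last update, one of its neighbors had $\xi<\sigma^+$. Follow such neighbors backwards in time. The walk never meets a heavy vertex of generation less than $R$, so it ends in generation $R$.

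Taking its last step from each generation to the next, we find a line of descent $o=v_0,\dots,v_R$ and times $T\ge t_0>\dots>t_{R-1}>0$. For $i<R$, the vertex $v_i$ is light, its spin clock rings at $t_i$, and $v_{i+1}$ is attached at that time. By (T1), the expected number of such chains is at most $(KT)^R/R!$.

Letting $R\to\infty$ on a cavity tree gives $m(t^*)\ge m^K\ge2x$. Hence $t^*=T$, by continuity. The same comparison with root weight $W$ gives $\E[\xi_o(T)]\ge M^K$ for all large $K$. Since $T$ is arbitrary, \eqref{xi} proves (b).
\end{proof}

\section{Proofs for an arbitrary rewiring rate}\label{sec-any}

Fix $R\ge1$ and a root weight $0<w\le K$. Write $\gamma=\gamma(w)$ and $m=m_{R-1}$. A root of weight zero has $b_R(0)=0$ and needs no discussion.

\subsection{A single lifetime}

\paragraph{The embedded Markov chain.}
By (T3), the spin of the root at the end of a lifetime is $F^y(x)$, where $x$ is its spin at the start and $y$ labels the process. The maps $F^+\ge F^-$ are non-decreasing. They depend only on the spin rings and the children of that lifetime.

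Going backwards from time $0$, the age of the root and the lengths of its earlier lifetimes are independent exponential variables of rate $\mu$. By (T2), the corresponding pairs $(F^+,F^-)$ are i.i.d., including the pair for the incomplete lifetime that ends at $0$. Put
\[
\up=\prob(F^+(-1)=1),\qquad\down=\prob(F^+(1)=-1).
\]
Both are positive, and $F^+$ is constant with probability $\up+\down$. Hence the plus spin of the root has the stationary law of this two-state chain, both at time $0$ and at the last rewiring before $0$. By symmetry, $\down=\prob(F^-(-1)=1)$. Thus
\begin{equation}\label{ratio}
b_R(w)=\frac{\up-\down}{\up+\down},\qquad
\up-\down=\prob\big(F^+(-1)\ne F^-(-1)\big).
\end{equation}

We use two facts about the clocks. The expected number of spin rings in a lifetime at an age in $du$ is $\e^{-\mu u}du$. The probability that the lifetime has exactly one spin ring, at an age in $du$, is $\eta\,\e^{-\lambda u}du$.

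\paragraph{The response of a neighbor.}
Take a cavity tree, and let $\mathcal A$ be the age of its root at time $0$. Let $\alpha_\pm(u)$ be the mean root spin at time $0$ in its plus process of depth $R-1$, when the field $\pm1$ acts during $[-\min\{u,\mathcal A\},0]$.

Suppose that the root of our tree has had spin $\pm1$ from the start of its lifetime until age $u$. By (T1), (T3) and symmetry, the sum of the spins of its attached children is then given by a variable with the law of
\begin{equation}\label{held}
Z_{w,\alpha_\pm(u)}\ \text{ in the plus process},\qquad
Z_{w,-\alpha_\mp(u)}\ \text{ in the minus process}.
\end{equation}
These variables are defined by holding the root at $\pm1$. We do not condition on its staying there.

In general the trajectory of a parent depends on that of its child. To allow for this, we define a \emph{control} on a cavity tree to be a measurable rule that produces a field $f$ with two properties. First, $f$ vanishes before $-\mathcal A$. Second, $f(t)$ depends only on $\mathcal A$ and on the plus spin of the root during $[-\mathcal A,t)$. The same field is used in the plus and the minus process. For the processes of depth $R$ on a cavity tree, put
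\[
\delta_R=\sup_{\text{controls}}\prob\big(\sigma_o^+(0)\ne\sigma_o^-(0)\big).
\]
By \eqref{bdis}, $m_R\le\delta_R\le1$. We write $\delta=\delta_{R-1}$.

\begin{lemma}[Polarization of a neighbor]\label{response}
For all $u\ge0$ the following hold:
\begin{itemize}
\item[(a)] The function $\alpha_+$ is non-decreasing, and $m-2u\le\alpha_-(u)\le m\le\alpha_+(u)\le m+2u$.
\item[(b)] $2m\e^{-u}\le\alpha_+(u)+\alpha_-(u)\le2\delta$.
\item[(c)] There is $\varphi\ge0$, not depending on $u$, such that
\[
2\varphi\,\frac{1-\e^{-\lambda u}}{\lambda}\le m-\alpha_-(u)\le2\varphi u.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, the root is that of the cavity tree.

(a) This follows from monotonicity, and because the field has no effect unless the spin clock of the root rings in $[-u,0]$.

(b) Under the field $-1$, the plus and minus spins of the root have means $\alpha_-(u)$ and $-\alpha_+(u)$. So $\alpha_+(u)+\alpha_-(u)$ is twice the probability that they differ at time $0$. This field is a control, which gives the upper bound. The spins differ at time $-u$ with probability $m$. Independently, there is no spin ring in $(-u,0]$ with probability $\e^{-u}$. This gives the lower bound.

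(c) Let $h(t)$ be the local field of the root in the plus process without a field. Call a spin ring of an unfrozen root at time $t$ \emph{pivotal} if its threshold lies in $(h(t)-1,h(t))$. By stationarity, pivotal rings have a constant intensity $\varphi$.

The number $m-\alpha_-(u)$ is twice the probability that the field changes the root spin at time $0$. The processes with and without the field coincide until the first pivotal ring after $-u$. This gives the upper bound.

Conversely, suppose that a pivotal ring occurs at time $-v\in(-u,0)$, and that neither clock of the root rings in $(-v,0]$. Then the field acts at time $-v$. By monotonicity, the perturbed local field is at most $h(-v)-1$. So the two spins differ from then until time $0$. By (T2), this event has probability $\varphi\,\e^{-\lambda v}dv$. The events for different $v$ are disjoint, and integration gives the lower bound.
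\end{proof}

\subsection{Lower bound on the bias}

\begin{proposition}[Lower bound]\label{lower}
For all $K\le\infty$ and $w\le K$,
\[
b_R(w)\ge c\eta^2\min\{1,\gamma(w)\,m_{R-1}\}.
\]
\end{proposition}

\begin{proof}
Let $r(u)=G(-\alpha_+(u))$, which is non-increasing. If $F^+(1)=-1$, there is a first ring at which the root flips. A union bound and \eqref{held} give
\[
\down\le\int_0^\infty\e^{-\mu u}r(u)\,du.
\]
In the second formula of \eqref{ratio}, keep only the lifetimes with exactly one spin ring. This gives
\[
\up-\down\ge\eta\int_0^\infty\e^{-\lambda u}\big[G(\alpha_-(u))-G(-\alpha_+(u))\big]du.
\]
By Lemma \ref{response}, the left half of the interval $[-\alpha_+(u),\alpha_-(u)]$ lies in $[-1,0]$ and has length at least $m\e^{-u}$. By Lemma \ref{skellam}(c), the bracket is therefore at least $c\gamma m\e^{-u}r(u)$. Since $r$ is non-increasing, a change of variables gives
\[
\int_0^\infty\e^{-(\lambda+1)u}r(u)\,du\ge\frac{\mu}{\lambda+1}\int_0^\infty\e^{-\mu u}r(u)\,du\ge\frac\eta2\,\down.
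\]
Hence $\up-\down\ge c\eta^2\gamma m\,\down$, and the claim follows from \eqref{ratio}.
\end{proof}

\subsection{Upper bound on the bias}
In this subsection $K=\infty$. Consider a lifetime that starts at time $0$, with the root having the same spin in both processes. Condition on its length $L$ and on its spin rings $t_1<t_2<\cdots$. Let $E_n$ be the event that the two root spins first differ at $t_n$. Let $U_n$ be the event that the plus spin of the root changes before $t_n$. Put $q_1=1$, and $q_n=1-\e^{-\mu(t_n-t_{n-1})}$ for $n\ge2$.

\begin{lemma}[Creation of a disagreement]\label{creation}
\leavevmode
\begin{itemize}
\item[(a)] Under any control acting on the root during this lifetime, $\prob(E_n)\le C\gamma\delta\,q_n^{-1/2}$.
\item[(b)] If there is no control and the root starts from $-1$, then
\[
\prob(E_n)\le C\gamma\delta\Big(\e^{\gamma\alpha_-(t_n)}+q_n^{-1/2}\sum_{k<n}\e^{\gamma\alpha_-(t_k)}\Big).
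\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_n$ be the event that the root spins agree before $t_n$. Let $D$ be the number of children attached at $t_n$ whose two spins differ at that time.

\emph{Recent neighbors.}
A child attached at $t_n$ is \emph{recent} if its edge appeared after $t_{n-1}$. For $n=1$, all attached children are recent. Their number is Poisson$(wq_n)$, and they do not affect the root before $t_n$. Let $\cG$ be generated by the first $n-1$ thresholds of the root and by all the other children, together with their subtrees.

The events $V_n$ and $U_n$ are $\cG$-measurable. So are the contributions $O^+\ge O^-$ of the other children and of the control to the local field at $t_n$. On $V_n$, given $\cG$, the recent children have i.i.d.\ pairs of spins, with means $a^+\ge a^-$. Thus, on $V_n$,
\[
\prob(E_n\mid\cG)=\E\big[\psi(Z_{wq_n,a^+}+O^+)\mid\cG\big]-\E\big[\psi(Z_{wq_n,a^-}+O^-)\mid\cG\big].
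\]
Move $O^-$ to $O^+$ in steps of size $2$, and then move $a^-$ to $a^+$ using \eqref{deriv}. Since $\max\{\coth\beta,\sqrt{wq_n}\}\ge s\sqrt{q_n}$, Lemma \ref{skellam}(a) gives
\begin{equation}\label{anti}
\prob(E_n\mid\cG)\le\frac{C\,\mathbf 1_{V_n}}{s\sqrt{q_n}}\Big(\frac{O^+-O^-}2+wq_n\frac{a^+-a^-}2\Big)
=\frac{C}{s\sqrt{q_n}}\,\E[D\mathbf 1_{V_n}\mid\cG].
\end{equation}

\emph{A tagged neighbor.}
We use the Mecke formula \cite[Theorem 4.1]{LP}. For a Poisson process $X$ of intensity $\Lambda$ and $f\ge0$, it states that
\[
\E\sum_{x\in X}f(x,X)=\int\E[f(x,X\cup\{x\})]\,\Lambda(dx).
\]
Let $\prob'$ describe the system with one more child $j$ attached at $t_n$, whose subtree is an independent cavity tree. Let $\Delta$ be the event that the two spins of $j$ differ at $t_n$. Then
\[
\E[D\mathbf 1_{V_n}]=w\,\prob'(\Delta\cap V_n),\qquad
\E[D\mathbf 1_{V_n\cap U_n}]=w\,\prob'(\Delta\cap V_n\cap U_n).
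\]
Let $\mathcal O$ denote all the randomness outside the subtree of $j$. Given $\mathcal O$, the plus spin of the root at each time is a function of the age of $j$ at $t_n$ and of the earlier plus trajectory of $j$ since it was attached. After shifting $t_n$ to $0$, the field that the plus root exerts on $j$ is therefore a control. On $V_n$ the minus root exerts the same field. Hence
\begin{equation}\label{tag}
\prob'(\Delta\cap V_n\mid\mathcal O)\le\delta.
\end{equation}
Since $w/s=\gamma$, this and \eqref{anti} prove (a).

\emph{Proof of (b).}
On $U_n$ there is a first ring $t_k$, with $k<n$, at which the plus root flips. Let $Z_k$ be the sum of the plus spins of the untagged children at $t_k$ when the root is held at $-1$. The tagged child contributes at most $1$, so the threshold at this ring satisfies $\theta_k<Z_k+1$. The event $\{\theta_k<Z_k+1\}$ is determined by $\mathcal O$. By \eqref{held} and Lemma \ref{skellam}(b), it has probability at most $C\e^{\gamma\alpha_-(t_k)}$. Now \eqref{anti} and \eqref{tag} give
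\[
\prob(E_n\cap U_n)\le C\gamma\delta\,q_n^{-1/2}\sum_{k<n}\e^{\gamma\alpha_-(t_k)}.
\]
On $E_n\setminus U_n$, both root spins equal $-1$ until $t_n$. By \eqref{held} and Lemmas \ref{skellam}(b) and \ref{response}(b),
\[
\prob(E_n\setminus U_n)\le G(\alpha_-(t_n))-G(-\alpha_+(t_n))\le C\gamma\delta\,\e^{\gamma\alpha_-(t_n)}.\qedhere
\]
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
For $K=\infty$,
\[
b_R(w)\le C\eta^{-4}\min\{1,\gamma(w)\,\delta_{R-1}\},\qquad \delta_R\le C\eta^{-4}\,\Phi(\delta_{R-1}).
\]
\end{proposition}

\begin{proof}
We first average over the clocks. With $t_0=0$, lack of memory gives
\begin{equation}\label{B}
B:=\E\sum_{n\colon t_n<L}\big(1-\e^{-\mu(t_n-t_{n-1})}\big)^{-1/2}
=\sum_{n\ge1}\lambda^{1-n}\int_0^\infty\frac{\e^{-\lambda v}\,dv}{\sqrt{1-\e^{-\mu v}}}
\le\frac1\eta\cdot\frac2\mu\le\frac2{\eta^2}.
\end{equation}
Sum Lemma \ref{creation}(b) over $n$, and use lack of memory again at $t_k$. By \eqref{ratio},
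\begin{equation}\label{num}
\up-\down\le C\gamma\delta\,(1+B)\,J,\qquad J=\int_0^\infty\e^{-\mu u}\,\e^{\gamma\alpha_-(u)}du.
\end{equation}

For the first claim we may assume $\gamma\delta\le1$, so that $\gamma m\le1$. Put $z=\gamma\varphi$. Lemma \ref{response}(c) gives $\gamma\alpha_-(u)\le1-z\min\{u,1/\lambda\}$. Therefore
\[
J\le\e\Big(\int_0^{1/\lambda}\e^{-zu}du+\frac{\e^{-z/\lambda}}\mu\Big)\le\frac{C}{\eta(\lambda+z)}.
\]
The other inequality of Lemma \ref{response}(c), together with Lemma \ref{skellam}(a), gives $G(\alpha_-(u))\ge\frac12-Czu$. This is at least $1/4$ for $u\le c/(\lambda+z)$. Keeping only the lifetimes with exactly one spin ring, we get
\[
\up\ge\eta\int_0^\infty\e^{-\lambda u}G(\alpha_-(u))\,du\ge\frac{c\eta}{\lambda+z}.
\]
Hence $J\le C\eta^{-2}\up$, whatever the value of $z$. By \eqref{ratio}, \eqref{B} and \eqref{num}, we obtain $b_R(w)\le C\eta^{-4}\gamma\delta$.

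For the second claim, fix a control and condition on the root weight $w$. At the last rewiring before time $0$, the root spins differ with probability $b_R(w)$. These spins are independent of the current lifetime. If they agree, then by Lemma \ref{creation}(a) and \eqref{B} a disagreement is created by time $0$ with probability at most $C\eta^{-2}\gamma\delta$. So the spins differ at time $0$ with probability at most $C\eta^{-4}\min\{1,\gamma\delta\}$. Averaging over $w=W^*$ completes the proof.
\end{proof}

\subsection{The phase diagram: Proofs of Theorems \ref{main} and \ref{threshold}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be the constant of Proposition \ref{upper}, and put $A=C_0\eta^{-4}$. The function $\Phi$ is continuous, non-decreasing and bounded. So $\bar\delta=\limsup_R\delta_R$ satisfies $\bar\delta\le A\Phi(\bar\delta)$, which implies $\bar\delta\le x(A)$. The bound on $b_R$ then gives $M^\infty\le\cM(A)$. Proposition \ref{transfer}(a) yields the upper bound in \eqref{eos} and part (ii).

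Next choose $c_0\le1$ such that Proposition \ref{lower} holds with the constant $2c_0$. Put $A=c_0\eta^2$ and $x=x(A)\le1$. There is nothing to prove if $x=0$. Otherwise $2A\Phi(x)=2x>x$, so for all large $K$,
\[
2A\,\E\big[\min\{1,\gamma(W^*)x\}\,;\,W^*\le K\big]\ge x.
\]
Since $m_0=1$, Proposition \ref{lower} and induction give $m_R\ge x$ for all $R$. Hence
\[
m^K\ge x,\qquad M^K\ge2A\,\E\big[\min\{1,\gamma(W)x\}\,;\,W\le K\big].
\]
Proposition \ref{transfer}(b) yields the lower bound in \eqref{eos}, and part (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
We have $\gamma(W^*)\le\sqrt{W^*}$ and $\E[\sqrt{W^*}]=\E[W^{3/2}]/\E[W]$. If this mean is finite, then it bounds $\kappa$, and $\kappa\to0$ as $\beta\downarrow0$ by dominated convergence. If it is infinite, then $\kappa=\infty$ for every $\beta>0$, because $\gamma(w)=\sqrt w$ for large $w$. So (i) and (ii) follow from Theorem \ref{main}.

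For (iii), put $\varepsilon=\tanh\beta$ and $y=\varepsilon^{(\tau-2)/(3-\tau)}$. We have $\prob(W^*>w)\asymp w^{-(\tau-2)}$. For $\varepsilon\le x\le1/\varepsilon$ we have $\min\{1,\gamma(w)x\}=\min\{1,\varepsilon wx\}$, and so $\Phi(x)\asymp(\varepsilon x)^{\tau-2}$. Thus
\[
\Phi(Ly)/(Ly)\asymp L^{\tau-3}\qquad\text{whenever }\varepsilon\le Ly\le1/\varepsilon,
\]
with constants independent of $L$ and $\beta$.

If $\tau<5/2$, this covers every fixed $L>0$ once $\beta$ is small. If $\tau=5/2$, then $y=\varepsilon$, and it covers $L\ge1$. For $\tau=5/2$ and $L<1$ we use instead
\[
\frac{\Phi(Ly)}{Ly}\ge\int_{1/\varepsilon}^{1/(L\varepsilon)}\prob(W^*>r^2)\,dr\asymp\log(1/L).
\]
In both cases the non-increasing function $\Phi(x)/x$ crosses any fixed level $1/A$ at a point $x(A)\asymp y$. Since $0<\E[W]<\infty$, it follows that $\cM(A)\asymp\varepsilon y=\varepsilon^{1/(3-\tau)}$. Now \eqref{eos} proves (iii).
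\end{proof}

\section{Proofs for fast rewiring}\label{sec-fast}

\subsection{The limiting magnetization: Proof of Theorem \ref{fast}(i) and (ii)}

\paragraph{Concavity.}
Let $f(z)=\tanh(\beta z)$, and let $p_a$ be the mass function of $Z_{w,a}$. The function $\nabla^2f$ is odd and is negative on the positive integers. Also $p_a(z)/p_a(-z)=((1+a)/(1-a))^z$. In particular,
\[
p_a(1)-p_a(-1)=a\,\prob(|Z_{w,a}|=1)\ge aw\e^{-w}\qquad(0<a<1).
\]
By \eqref{deriv}, for $0<a<1$,
\begin{equation}\label{concave}
g_w''(a)=\frac{w^2}4\sum_{z\ge1}\nabla^2f(z)\,\big(p_a(z)-p_a(-z)\big)\le-\frac{w^3\e^{-w}}4\,|\nabla^2f(1)|\,a.
\end{equation}
So $\Psi$ is continuous, increasing and strictly concave on $[0,1]$, with $\Psi(0)=0$ and $\Psi(1)<1$. By monotone convergence, $\Psi'(0)=\chi(\beta)$. Hence $a^*>0$ if and only if $\chi(\beta)>1$. Moreover, $\Psi(a)>a$ on $(0,a^*)$, and the iterates of $\Psi$ started from $1$ decrease to $a^*$.

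\paragraph{The critical point.}
By Lemma \ref{skellam}, $g_w'(0)\asymp\gamma(w)$, and so $\chi\asymp\kappa$. If $\E[W^{3/2}]=\infty$, then $\chi\equiv\infty$ and $\bfa=0$.

Assume now that $\E[W^{3/2}]<\infty$, so that $\chi(0+)=0$. By \eqref{deriv} and symmetry,
\[
g_w'(0)=w\sum_{z\ge1}\tanh(\beta z)\,\big(p_0(z-1)-p_0(z+1)\big).
\]
The sequence $p_0$ is symmetric and log-concave, so the differences are non-negative and not all zero. They are at most $C/\sqrt w$. The derivative of $g_w'(0)$ in $\beta$ is therefore positive, and it is $O(\sqrt w)$ locally uniformly in $\beta>0$. Thus $\chi$ has a continuous positive derivative. It follows that $a^*>0$ exactly when $\beta>\bfa$.

For $z\ne0$ we have $\nabla f(z)<2\tanh\beta$, so $g_w'(0)<w\tanh\beta$. If $1<\nu<\infty$, this gives $\chi(\bqu)<\nu\tanh\bqu=1$. If $\nu=\infty$, then $\bqu=0$, while $\chi(0+)=0$. In both cases $\bqu<\bfa$, which proves (ii).

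\paragraph{The limit $\mu\to\infty$.}
A lifetime has two or more spin rings with probability $\lambda^{-2}$. By \eqref{held} and Lemmas \ref{skellam}(a) and \ref{response}(a),
\[
\lambda\up=\mu\int_0^\infty\e^{-\lambda u}G(\alpha_-(u))\,du+O(1/\lambda)=G(m)+O\big((1+\gamma)/\lambda\big).
\]
In the same way, $\lambda\down=1-G(m)+O((1+\gamma)/\lambda)$. By \eqref{ratio}, uniformly in $R$, $K$ and $w\le K$,
\begin{equation}\label{fastb}
|b_R(w)-g_w(m_{R-1})|\le C\min\{1,(1+\gamma(w))/\lambda\}.
\end{equation}
The mean of the right-hand side tends to zero as $\mu\to\infty$, both for $w=W$ and for $w=W^*$.

Take $K=\infty$. For fixed $R$, \eqref{fastb} shows that $m_R$ converges to the $R$th iterate of $\Psi$ at $1$. By Proposition \ref{transfer}(a), $\overline M\le\E[b_R(W)]$ for every $R$. Hence $\limsup_{\mu\to\infty}\overline M\le M^{\rm fast}$.

For the lower bound we may assume $a^*>0$. Fix $a\in(0,a^*)$. Since $\Psi(a)>a$, \eqref{fastb} and induction give $m_R\ge a$ for all $R$, once $\mu$ and $K$ are large. Proposition \ref{transfer}(b) and \eqref{fastb} give $\liminf_{\mu\to\infty}\underline M\ge\E[g_W(a)]$. Letting $a\uparrow a^*$ proves (i).\qed

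\subsection{Critical exponents: Proof of Theorem \ref{fast}(iii)}
In this proof, constants may depend on the law of $W$. They are uniform for $\beta$ near $\bfa\in(0,\infty)$. Put $d_w(a)=g_w'(0)a-g_w(a)$, which is non-negative for $a\in[0,1]$. For $\beta>\bfa$ the fixed point equation reads
\begin{equation}\label{deficit}
\frac{\E[d_{W^*}(a^*)]}{a^*}=\chi(\beta)-1\asymp\beta-\bfa.
\end{equation}

The characteristic function of $Z_{w,a}$ has modulus $\e^{-w(1-\cos t)}$. Fourier inversion gives
\[
|\nabla^2p_a(z)|\le\frac1{2\pi}\int_{-\pi}^\pi4\sin^2t\;\e^{-w(1-\cos t)}dt\le Cw^{-3/2}.
\]
By \eqref{deriv} and summation by parts, $g_w'''(a)=(w/2)^3\sum_z\nabla f(z)\nabla^2p_a(z)$. Since $\nabla f\ge0$ and $\sum_z\nabla f(z)=4$, we get $|g_w'''|\le Cw^{3/2}$. Together with $g_w''(0)=0$ and $g_w'(0)\le C\sqrt w$, this gives
\begin{equation}\label{dup}
d_w(a)\le C\min\{w^{1/2}a,\,w^{3/2}a^3\}.
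\end{equation}

If $\E[W^{5/2}]<\infty$, then \eqref{concave} and \eqref{dup} give $\E[d_{W^*}(a)]\asymp a^3$.

If $W$ has exponent $\tau\in(5/2,7/2)$, then \eqref{dup} gives $\E[d_{W^*}(a)]\le Ca^{2\tau-4}$. For $w\ge C/a^2$, with $C$ large, we have $g_w'(0)a\ge2$, and so $d_w(a)\ge1$. Since $\prob(W^*\ge C/a^2)\asymp a^{2\tau-4}$, we obtain $\E[d_{W^*}(a)]\asymp a^{2\tau-4}$.

By \eqref{deficit}, $a^*$ is of order $(\beta-\bfa)^{1/2}$ in the first case and $(\beta-\bfa)^{1/(2\tau-5)}$ in the second. Finally, concavity gives
\[
a^*\,\E[g_W(1)]\le M^{\rm fast}\le a^*\,\E[g_W'(0)],
\]
so $M^{\rm fast}\asymp a^*$.\qed

\end{document}
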